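# Persistence and order of the strangeness maxima in the Statistical Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maxima of strange-to-non-strange ratios in the Statistical Model are known from numerical work with particular hadron lists and freeze-out curves, and most of them have been reported to vanish in small systems. We prove that they persist. Strangeness is conserved exactly, with multistrange baryons and resonance decays included. Under mild conditions on the spectrum, the Wroblewski factor and the K⁺/π, Λ/π and Ξ/π ratios have a maximum for every fixed correlation volume. The same holds for Ω/π above an explicit volume, corresponding to a radius of about 1.5 fm. We also derive sufficient conditions for the Λ, Ξ and Ω maxima to occur at successively higher energies. These conditions do not involve the pion yield.

## 1. Introduction

In central Pb–Pb collisions the K⁺/π⁺ ratio peaks near 30 A GeV [1], whereas no such peak is apparent in Ar+Sc and Xe+La collisions [2]. The structure was predicted as a signal of deconfinement [3], but an equilibrated hadron gas also produces maxima [4,5]. Oeschler, Cleymans, Redlich and Wheaton [6] found them in the relative strangeness content, in K⁺/π⁺ and in all hyperon-to-pion ratios. The calculated Λ, Ξ and Ω maxima lie at $\sqrt{s_{NN}}=5.1$, 10.2 and 27 GeV [5], and their separation was proposed as a test against a phase transition.

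Heavier resonances improve the description of K⁺/π⁺ [7]. The closest later work is the extension to small systems in Ref. [8]. It concluded that the maxima fade as the strangeness correlation volume shrinks, and that only the one in Λ/π survives.

These findings were obtained numerically, for a chosen particle list and freeze-out curve. Lattice QCD indicates that the list of established strange baryons is incomplete [9], so it matters which findings are independent of such choices.

Section 2 contains the main result, a proof that the maxima exist for a wide class of spectra and curves and survive in small volumes. Sections 3 and 5 treat their order. Section 4 relates them to the change from baryon to meson dominance.

## 2. Maximum relative strangeness content for any system size

Consider an isospin-symmetric ideal gas with a finite list of zero-width hadrons and their antiparticles. Non-strange mesons may obey Bose statistics, and all other species obey Boltzmann statistics. Final yields include strong and electromagnetic decays, and every parent of a baryon is a baryon. We write $\pi=(\pi^++\pi^-)/2$ and

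$$x=\frac{\mu_B}{T},\qquad z_i=\frac{g_i m_i^2T}{2\pi^2}K_2(m_i/T).$$

Let $z_K$ be the sum of $z_i$ over mesons with $S=+1$, and $z_k$ the sum over baryons with $S=-k$, for $k=1,2,3$. With strangeness conserved exactly in a volume $V$, the primary densities are [4,8]

$$n_i=z_i\,e^{B_ix}\,\frac{Z_{-S_i}}{Z_0},\tag{1}$$

$$G(\zeta)=\sum_sZ_s\zeta^s=\exp V\Big[z_K(\zeta+\zeta^{-1})+\sum_kz_k\big(e^{x}\zeta^{-k}+e^{-x}\zeta^{k}\big)\Big].\tag{2}$$

In the grand-canonical limit $n_i=z_ie^{B_ix+S_iy}$, where $y=\mu_S/T$ is fixed by $\sum_i S_in_i=0$.

The freeze-out curve may be any continuous function $T(\mu_B)$ that starts at $T_0$ with zero slope at $\mu_B=0$ and first reaches $T=0$ at some $\mu_0\le1$ GeV. The point $\mu_B=0$ represents infinite energy. An example is the curve of Ref. [6], which in GeV units is

$$T=0.166-0.139\mu_B^2-0.053\mu_B^4,\qquad \mu_B=\frac{1.308}{1+0.273\sqrt{s_{NN}}},\tag{3}$$

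and has $\mu_0=0.94$ GeV. As in Ref. [8], $V$ is held fixed along the curve.

We characterize the spectrum by the grand-canonical quantities

$$\chi=\sum_iS_i^2n_i,\qquad f=-\frac1\chi\sum_iB_iS_in_i .$$

Here $3f$ is the baryon–strangeness correlation of Koch, Majumder and Randrup [10]. With $a=z_K+z_1$, the values at $\mu_B=0$ are

$$\chi_0=2(a+4z_2+9z_3),\qquad f_0=\frac{z_1+2z_2+3z_3}{a+4z_2+9z_3}.$$

We assume that, at the single temperature $T_0$,

$$f_0\le\tfrac14,\qquad z_1\ge3z_2\ge9z_3>0.\tag{4}$$

For comparison, the hadron gas of Ref. [10] has $f_0=0.22$ at 170 MeV. Lattice QCD gives $f_0=0.23$ and $\chi_0=0.129\ {\rm fm}^{-3}$ at 155 MeV [9]. At that temperature the baryon octet and decuplet give $z_1/z_2\approx4$ and $z_2/z_3\approx11$.

Conditions (4) imply

$$a\ge4z_1+4z_2,\qquad z_2\le\frac a{16},\qquad \chi_0\le\frac{23a}{8}.\tag{5}$$

The relative strangeness content is measured by the Wroblewski factor $\lambda_s=2\langle s\bar s\rangle/(\langle u\bar u\rangle+\langle d\bar d\rangle)$ [11]. The newly created pairs are counted by the valence antiquarks of the primary hadrons.

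**Result 1.** *Assume (4).*

*(i) If $V\chi_0\ge23/13$, and also in the grand-canonical limit, each of $\lambda_s$, K⁺/π, Λ/π, Ξ/π and Ω/π has a maximum at finite energy, strictly above its high-energy limit. The branching ratios are arbitrary.*

*(ii) For every smaller $V>0$ this remains true for $\lambda_s$, K⁺/π, Λ/π and Ξ/π, provided that at $T_0$ one has $z_\Lambda\ge z_3$ and at least half of each $z_k$ ends as a baryon of unchanged strangeness.*

With the lattice value of $\chi_0$, part (i) applies for $V\ge13.7\ {\rm fm}^3$. This is a radius of 1.5 fm, the value that Ref. [8] associates with pp collisions.

The proof shows that each ratio vanishes at the low-energy end and has a positive derivative with respect to $x$ at $x=0$. By continuity it then has a maximum in between. Since the curve has zero slope at $x=0$, the derivative there may be taken at fixed $T$. It is denoted by a prime.

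**Low energies.** Multiply the weight $z_ie^{B_ix}$ of every hadron by $e^{S_iy_0}$, with $y_0=0.19\,{\rm GeV}/T$. For $\mu_B\le1$ GeV, all open-strangeness weights are then $O(e^{-0.3\,{\rm GeV}/T})$ as $T\to0$.

This rescaling leaves Eq. (1) unchanged. Since $Z_0\ge1$ and the rescaled $Z_s$ are bounded, the canonical densities obey the same estimate. In the grand-canonical case the positive strangeness increases with $y$ and the negative strangeness decreases. Their common value is therefore at most the larger of their values at $y_0$.

Hidden-strangeness mesons and non-strange parents of strange hadrons are suppressed more strongly. Pions are suppressed only as $T^{3/2}e^{-m_\pi/T}$, so all five ratios tend to zero.

**Charge conjugation.** Reversing the sign of $x$ exchanges particles and antiparticles. Hence the pion yield is even in $x$, and $n_\pi'=0$. The number of $\bar s$ quarks is also even, because it equals the number of $s$ quarks.

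Let $L(x)$ be the density of light antiquarks. The density of light quarks is $L(-x)$, so $L(-x)-L(x)=3n_B(x)$. Therefore

$$\frac{\lambda_s'}{\lambda_s}=\frac{3n_B'}{2L}>0,\tag{6}$$

since $n_B'$ is the variance of the baryon number per unit volume at fixed strangeness. This settles $\lambda_s$ without using (4).

**Primary hadrons.** At $x=0$ one has $Z_{-s}=Z_s$. We first show that

$$Z_0>Z_1>Z_2>\dots\tag{7}$$

The argument is a discrete form of Wintner's theorem on symmetric unimodal distributions. Put $U_m=\sum_{|j|\le m}\zeta^j$. Then

$$e^{Va}G=\exp V\big[(a-z_2)U_1+(z_2-z_3)U_2+z_3U_3\big],$$

and all three coefficients are positive. By the Clebsch–Gordan rule $U_mU_n=\sum_{l=|m-n|}^{m+n}U_l$, the exponential equals $\sum_lc_lU_l$. Every $c_l$ is positive, because $U_1^l$ contains $U_l$. Thus $Z_s-Z_{s+1}=e^{-Va}c_s>0$.

Define $D_k(s)=Z_{s-k}-Z_{s+k}$, which by (7) is positive for $s,k\ge1$. Differentiating (2) with respect to $\zeta$ and to $x$ gives

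$$sZ_s=V\big[aD_1(s)+2z_2D_2(s)+3z_3D_3(s)\big],\tag{8}$$

$$-Z_s'=V\big[z_1D_1(s)+z_2D_2(s)+z_3D_3(s)\big].\tag{9}$$

Recursions of the type (8) have been used to compute canonical partition functions [12]. Here we divide (9) by (8). For $s\ge1$, the number $p_s=-Z_s'/(sZ_s)$ is then a weighted mean of

$$\frac{z_1}{a},\qquad\frac12,\qquad\frac13,$$

with the three positive terms of (8) as weights. Since $z_1/a<1/4$, it follows that $z_1/a<p_s<1/2$.

Let $\sigma=n'/n$. Using $Z_0'=0$ and $Z_{-1}'=-Z_1'$, Eq. (1) gives for kaons and for hyperons of strangeness $-k$

$$\sigma_K=p_1,\qquad\sigma_k=1-kp_k.\tag{10}$$

Hence $\sigma_K$, $\sigma_1$ and $\sigma_2$ are positive for every $V$, and $\sigma_3>-1/2$. In the grand-canonical limit the known relation $y'=f_0$ [9,13] gives (10) with all $p_s=f_0$, and all four slopes are positive.

The kaon slope can be bounded more closely. Write

$$d_s\equiv D_1(s)=\frac2\pi\int_0^\pi\sin s\theta\,\sin\theta\;G(e^{i\theta})\,d\theta .$$

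Since $G(e^{i\theta})>0$ and $|\sin k\theta|\le k\sin\theta$, we have $D_k(1)=d_k\le kd_1$. Equality would give $p_1=f_0$. Reducing the weights of the values 1/2 and 1/3, both above $f_0$, can only lower the mean. Moreover, (4) gives $f_0<2z_1/a$. For all volumes, therefore,

$$\tfrac12f_0<\sigma_K\le f_0,\qquad\sigma_1=1-\sigma_K\ge\tfrac34.\tag{11}$$

**The Ω.** Equations (8)–(10) give

$$Z_2\sigma_2=\tfrac V2\big[(a-2z_1)d_2+z_3(Z_1-Z_5)\big],\tag{12}$$

$$Z_3\sigma_3=\tfrac V3\big[(a-3z_1)d_3-z_2(Z_1-Z_5)\big].\tag{13}$$

We need an upper bound on $Z_1-Z_5=d_2+d_4$. Note that $D_2(s)=d_{s-1}+d_{s+1}$ and $D_3(s)=d_{s-2}+d_s+d_{s+2}$. Adding (8) for $s=2$ and $s=4$, and dropping positive terms, gives

$$\frac{2Z_2+4Z_4}{V}\ge a(d_2+d_4)+2z_2(d_1+d_3+d_5).$$

On the other hand, $2Z_2+4Z_4=2d_3+6Z_4<2d_3+6Z_3$. Using (8) for $s=3$,

$$\frac{2Z_2+4Z_4}{V}<2\Big(a+\frac1V\Big)d_3+4z_2(d_2+d_4)+6z_3(d_1+d_3+d_5).$$

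Because $z_2\ge3z_3$, the two inequalities combine to

$$(a-4z_2)(d_2+d_4)<2(a+1/V)\,d_3 .$$

By (13), $\sigma_3$ is therefore positive whenever

$$(a-3z_1)(a-4z_2)-2az_2\ge\frac{2z_2}{V}.\tag{14}$$

From (5), $a-3z_1\ge a/4+3z_2$. The left side of (14) is thus at least $a^2/4-12z_2^2\ge13a^2/64$. If $V\chi_0\ge23/13$, then $1/V\le13a/8$, and the right side is at most $13a^2/64$. Hence $\sigma_3>0$ in case (i).

**Decays.** A final hyperon yield is a sum of primary baryon yields with fixed non-negative coefficients. In case (i) all primary baryons have positive slopes, including the non-strange ones, for which $\sigma=1$. Every final hyperon therefore has a positive slope.

The final net kaon number equals the final net number of strange quarks in hyperons. By charge conjugation, the derivative of the final yield of $S=+1$ kaons is then $\sum_h|S_h|\,n_h'$, summed over final hyperons. This is positive, and half of these kaons are K⁺. Part (i) follows.

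In case (ii) only parents with $S=-3$ can contribute negatively. A primary hyperon contributes $z_iZ_k\sigma_k/Z_0$ times its branching fraction. Apart from the factor $1/Z_0$, Eqs. (11)–(13) give these lower bounds on the derivatives:

- for Λ: $\ \frac34z_\Lambda Z_1-\frac12z_3Z_3$;
- for the kaons: $\ \frac38z_1Z_1-\frac32z_3Z_3$;
- for Ξ: $\ \big(\frac14-\frac16\big)Vz_2z_3(Z_1-Z_5)$.

All three are positive. This completes the proof of Result 1.

The restriction on $V$ cannot be removed from the argument for the Ω. As $V\to0$, one has $d_3\simeq Vz_2$ and $Z_1-Z_5\simeq Va$, so (13) becomes $-V^2z_1z_2<0$. The primary Ω/π ratio then approaches its limit from below, and $\bar\Omega/\Omega>1$ at small $\mu_B$. The usual statistical-model rule $\bar\Omega/\Omega<1$ [14] thus fails in this ensemble for very small volumes.

The proof also gives the high-energy behaviour. Along the curve (3), each particle ratio obeys

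$$\frac{R}{R_\infty}=1+\sigma\,\frac{29\ {\rm GeV}}{\sqrt{s_{NN}}}+O(1/s_{NN}).$$

For primary K⁺, Λ, Ξ and Ω in a large system with $f_0=0.23$, the coefficients are $\sigma=0.23$, 0.77, 0.54 and 0.31. By (11), no reduction of the volume can lower the primary kaon coefficient by more than a factor of two.

A maximum may nevertheless be shallow and lie at high energy, which is consistent with the shift seen in Ref. [8]. A neutron excess does not alter the slopes of isospin-summed yields, since these depend on the isospin chemical potential only at second order.

## 3. Order of the maxima along the freeze-out curve

We now take the grand-canonical limit and a differentiable curve with $dT/d\mu_B<0$ for $\mu_B>0$. We parameterize it by $\beta=1/T$, which decreases with energy. Then

$$\frac{dx}{d\beta}=\mu_B-T\frac{d\mu_B}{dT}\equiv\mu_* .$$

Geometrically, $\mu_*$ is the point where the tangent to the curve meets the $\mu_B$ axis. Every concave curve therefore has $\mu_*\ge\mu_0$.

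Let $E_i=-d\ln z_i/d\beta$ be the mean thermal energy of species $i$, and define $E_K$ and $E_k$ in the same way from $z_K$ and $z_k$. Put

$$\Delta(T)=\frac{\sum_kkz_k(E_k-E_K)}{\sum_kkz_k}=-\frac{d}{d\beta}\ln\frac{z_1+2z_2+3z_3}{z_K}.\tag{15}$$

For a final hyperon $h$, let $E_h$ and $k_h$ be the averages of $E_i$ and $-S_i$ over its sources, weighted by their contributions to its yield.

**Result 2.** *Suppose that along the curve*

*(a) $E_K\le E_1\le E_2\le E_3$ and $\Delta<\mu_*$;*

*(b) for $(h,h')=(\Lambda,\Xi)$ and $(\Xi,\Omega)$, one has $k_{h'}>k_h$ and*

$$E_h-E_{h'}<(k_{h'}-k_h)\,f\,(\mu_*-\Delta).$$

*Then Ξ/Λ and Ω/Ξ rise strictly with energy, and the absolute maxima of Λ/π, Ξ/π and Ω/π occur at strictly increasing energies.*

Given (a), the energy inequality in (b) is automatic if $E_\Lambda\le E_\Xi\le E_\Omega$. For a curve ending near $\mu_0=m_N$, the condition $\Delta<\mu_*$ becomes $m_\Lambda<m_N+m_K$ at low temperature. It states that the Λ lies below the $\bar KN$ threshold.

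For the proof, start from

$$\frac{d\ln n_i}{d\beta}=-E_i+B_i\mu_*+S_i\nu,\qquad\nu=\frac{dy}{d\beta}.\tag{16}$$

Let $n_K$ and $n_k$ be the primary densities of the sectors, with bars for antiparticles. Neutrality reads $n_K-\bar n_K=\sum_kk(n_k-\bar n_k)$. Differentiating it with (16), and using it once more to eliminate $n_K-\bar n_K$, gives

$$\nu=f\left[\mu_*-\frac{\sum_kk(n_k-\bar n_k)(E_k-E_K)}{\sum_kk(n_k+\bar n_k)}\right].$$

Since $E_k\ge E_K$, dropping the antihyperons can only increase the fraction. What remains is an average of $E_k-E_K$ with weights $kz_ke^{-ky}$. The net strangeness increases with $y$ and is negative at $y=0$, so $y>0$. Because $E_k$ increases with $k$, the average is at most its value at $y=0$, which is $\Delta$. Thus

$$\nu\ge f(\mu_*-\Delta)>0.\tag{17}$$

Averaging (16) over the sources of each hyperon and using (b) now gives

$$-\frac{d}{d\beta}\ln\frac{n_{h'}}{n_h}=E_{h'}-E_h+(k_{h'}-k_h)\,\nu\equiv\gamma_{hh'}>0.\tag{18}$$

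Take an energy at which $h/\pi$ has its absolute maximum, and write $h'/\pi=(h/\pi)(h'/h)$. At any lower energy the first factor is no larger and the second is strictly smaller. At the maximum itself the first factor is stationary and the second is rising. Every absolute maximum of $h'/\pi$ therefore lies at a strictly higher energy. This proves Result 2.

Condition (a) alone gives a corresponding statement for primary kaons. By (17), the ratio $\bar n_K/n_K=e^{-2y}$ rises with energy, while the net hyperon strangeness per kaon, $1-e^{-2y}$, falls. At the kaon-to-pion maximum, the antikaon-to-pion ratio is thus still rising and the net hyperon strangeness per pion is already falling.

**Ground-state multiplets.** The conditions can be verified completely for a gas made of the pseudoscalar and vector nonets and the baryon octet and decuplet, at $T\le170$ MeV.

The energy $E_i$ increases with mass, while the kinetic part $E_i-m_i$ decreases. For hyperons the kinetic part lies between $3T/2$ and $3T/2+0.045$ GeV. Mean masses increase with $T$, and the weights $g\,m^{3/2}e^{-m/T}$ overestimate them. It is therefore enough to use these weights at 170 MeV:

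| | Λ | Σ | Σ(1385) | Ξ | Ξ(1530) | Ω |
|---|---|---|---|---|---|---|
| mass (GeV) | 1.116 | 1.193 | 1.385 | 1.318 | 1.533 | 1.672 |
| relative weight | 2 | 4.22 | 3.41 | 1.56 | 1.11 | 0.28 |

The sources of Λ are Λ, Σ⁰ and at most all of Σ(1385). Their mean mass is below 1.27 GeV, as is that of the whole $S=-1$ sector. Since $1.27+0.045<1.318$, we obtain $E_\Lambda<E_\Xi$ and $E_1<E_2$.

The remaining energy orderings follow directly from the masses, and $k_h=1,2,3$ exactly. The strangeness-weighted mean hyperon mass is below 1.33 GeV, so $\Delta<1.33\ {\rm GeV}-m_K<0.84$ GeV. For this gas the order Λ, Ξ, Ω therefore holds on every concave curve of our class with $T_0\le170$ MeV and $\mu_0\ge0.84$ GeV.

**Larger lists.** For a complete resonance list, (a) and (b) remain hypotheses, which we have not checked state by state. Two estimates, not part of the proof, indicate the margin.

First, $\Delta$ can be estimated from lattice data. In the hadron gas, the argument of the logarithm in (15) equals $|\chi_{11}^{BS}|/(\chi_2^S-c|\chi_{11}^{BS}|)$, where the hierarchy in (4) gives $1\le c\le5/3$. From 145 to 155 MeV, $|\chi_{11}^{BS}|$ grows from 0.0345 to 0.0616 and $\chi_2^S$ from 0.187 to 0.266 [9]. Treating $c$ as constant gives $\Delta\approx0.64$–$0.78$ GeV, which is below $\mu_0$.

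Second, the curve (3) has $\mu_*=1.27$, 1.54, 2.0 and 3.0 GeV at $\mu_B=0.5$, 0.4, 0.3 and 0.2 GeV. With $f\gtrsim0.2$ [10] and $\Delta\lesssim0.8$ GeV, condition (b) allows $E_\Lambda$ to exceed $E_\Xi$ by about 0.09, 0.15, 0.24 and 0.44 GeV. The tolerance is largest where unknown heavy resonances matter most.

## 4. Transition from baryonic to mesonic pion sources

The contour maps of K⁺/π⁺ and Λ/π⁺ in the $T$–$\mu_B$ plane have their summits at different points [8]. The reason can be given exactly if the kaons are fed only by strange mesons and the Λ only by $S=-1$ baryons. All sources of pions are kept.

At fixed $T$, neutrality gives $\partial y/\partial x=f$ [13]. Define $w=\partial\ln n_\pi/\partial x$, which is the average of $B_i+fS_i$ over the pion sources. It is 0 if all pions come from non-strange mesons and 1 if they all come from non-strange baryons. The line $w=1/2$ is an analogue of the entropy-based boundary of Refs. [5,6], though not identical to it.

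**Result 3.** *For any spectrum with $z_K>z_1$, every maximum of K⁺/π along an isotherm at $\mu_B>0$ has $w<1/2$, and every such maximum of Λ/π has $w>1/2$.*

The logarithmic derivatives of the two ratios with respect to $x$ are $f-w$ and $1-f-w$. It is thus enough to prove $f<1/2$.

At $y=x/2$ the net strangeness is $2(z_K-z_1+3z_3)\sinh(x/2)>0$, so the neutral solution has $y<x/2$. This implies $\bar n_K>\bar n_1$ and $n_2>\bar n_2$. Eliminating $n_K$ by neutrality then gives

$$\chi(1-2f)=2(\bar n_K-\bar n_1)+2(n_2-\bar n_2)+6n_3>0,$$

as required. The two summits therefore lie on opposite sides of the line $w=1/2$.

## 5. Deviations from the standard freeze-out scenario

**Additional pions.** The pion yield does not enter Eq. (18). Multiplying it by any positive differentiable function of energy may move the hyperon maxima, but cannot merge or reorder them as long as they exist.

Two maxima can coincide at a kink in the pion yield. Both $d\ln n_h/d\beta$ and $d\ln n_{h'}/d\beta$ must then lie between the one-sided values of $d\ln n_\pi/d\beta$. The jump in that derivative must therefore be at least $\gamma_{hh'}$.

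This limits the test proposed in Refs. [5,6]. Under the conditions of Result 2, separated maxima are expected even if a transition produces additional pions, unless it does so through a sufficiently large kink.

**Small systems.** The order also survives at finite $V$ in the usual Bessel-function approximation [8], in which multistrange hadrons are omitted from (2). We again neglect feeding between strangeness sectors, and assume (a) and $E_\Lambda\le E_\Xi\le E_\Omega$. Put

$$A_\pm=z_K+z_1e^{\mp x},\qquad \rho=\sqrt{A_+/A_-},\qquad u=2VA_+/\rho .$$

Then $Z_{k+1}/Z_k=\rho\,I_{k+1}(u)/I_k(u)$.

The ratio $I_{k+1}/I_k$ increases with $u$ [15]. On the other hand, $I_{k+1}/(uI_k)=\sum_n2/(u^2+j_{k,n}^2)$ decreases, where $j_{k,n}$ are the positive zeros of $J_k$. The logarithmic derivative $\eta=d\ln(I_{k+1}/I_k)/d\ln u$ thus lies in $[0,1]$, and

$$d\ln(Z_{k+1}/Z_k)=\eta\,d\ln(VA_+)+(1-\eta)\,d\ln\rho .$$

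Both terms of $A_+$ rise with energy. So does $\rho$, because

$$\frac{d}{d\beta}\ln\frac{z_1e^{\pm x}}{z_K}=\pm\mu_*-(E_1-E_K)$$

has the sign $\pm$ by (a). The remaining thermal factors in Ξ/Λ and Ω/Ξ do not decrease with energy, since $E_\Lambda\le E_\Xi\le E_\Omega$. Both ratios therefore rise, and the maxima are ordered as before for every fixed $V$.

## 6. Summary

Maxima in $\lambda_s$, K⁺/π, Λ/π, Ξ/π and Ω/π exist for every spectrum obeying (4), every freeze-out curve in the stated class and every fixed correlation volume with $V\chi_0\ge23/13$. Under a weak condition on the decays, the first four persist in arbitrarily small volumes. The proof uses the full strangeness-canonical partition function. It extends the numerical result of Ref. [6] to this whole class, and shows that the maxima reported in Ref. [8] to disappear can only become less visible.

The order Λ, Ξ, Ω follows from explicit inequalities that do not involve the pions. We verified them for the ground-state multiplets on concave curves. For complete resonance lists the ordering result is conditional on them.

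We have not bounded the heights of the maxima or explained the sharpness of the measured K⁺/π⁺ peak. Result 1 also does not cover a small correlation volume that keeps growing with energy.
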